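\documentclass[12pt, a4paper]{amsart}

\usepackage[colorlinks, linkcolor=blue, anchorcolor=blue, citecolor=green]{hyperref}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}\nolimits}
\newcommand{\add}{\opname{add}\nolimits}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\End}{\opname{End}}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\mt}{\mathcal{T}}
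\newcommand{\mw}{\mathcal{W}}
\newcommand{\ma}{\mathcal{A}}

\begin{document}

\title[$\tau$-tilting graphs of radical square zero algebras]{On $\tau$-tilting graphs for radical square zero algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all algebras with radical square zero whose $\tau$-tilting graph has finitely many connected components: certain subquivers, called bypasses, have to be of Dynkin type. If there is no bypass, for instance if the underlying graph of the quiver is bipartite, we show that the components correspond to the acyclic orientations of an explicit graph. Their number is therefore given by a chromatic polynomial. The proofs combine sign decomposition and $\tau$-reduction with a winding number constructed from imaginary roots. We also obtain a lower bound for the number of components of an arbitrary finite-dimensional algebra, and applications to symmetric algebras with radical cube zero.
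\end{abstract}
\maketitle

\section{Introduction}

The exchange graph of a cluster algebra is connected by construction, since all seeds are produced from an initial one. Its counterpart in representation theory is the $\tau$-tilting graph $\mh(A)$ of a finite-dimensional algebra $A$, formed by the basic $\tau$-tilting pairs and their mutations \cite{AIR}. Here the vertices are singled out by a homological condition, and mutation need not reach all of them. The number of components of $\mh(A)$ is thus the number of starting points from which all $\tau$-tilting pairs can be generated. Computing it is a basic problem of the subject; see \cite{DFGL,Ter}.

Most known results assert that there is a single component. They cover
\begin{itemize}
\item[(1)] $\tau$-tilting finite algebras \cite{AIR};
\item[(2)] hereditary algebras and, more generally, cluster-tilted algebras of hereditary categories \cite{BMRRT,FG};
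\item[(3)] gentle algebras \cite{FGLZ} and skew-gentle algebras \cite{HZZ};
\item[(4)] quasi-silted algebras, and quotients of $g$-tame algebras whose graph is connected \cite{DFGL}.
\end{itemize}
Less is known in the disconnected case. Demonet, Iyama and Jasso \cite{DIJ} found an algebra with two components, and Asai \cite{Asai} counted the components for complete gentle algebras. Terland \cite{Ter} gave a connected algebra with radical square zero and at least four components, and asked whether there can be infinitely many.

The aim of this paper is to study the problem for the whole class of algebras with radical square zero, tame or wild. Let $Q$ be the quiver of such an algebra $A$. Attach signs to some of the vertices of $Q$, and keep all arrows that lead from a positive vertex to a negative one. Suppose that the resulting quiver is connected. We call it a \emph{bypass} if some further vertex $v$ receives an arrow from one of its positive vertices and sends an arrow to one of its negative vertices. Our first main result (Theorem~\ref{t:finite}) is that
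\begin{quote}
\emph{$\mh(A)$ has finitely many components if and only if every bypass of $Q$ is a Dynkin quiver.}
\end{quote}
This is the analogue for components of Adachi's criterion \cite{Ada} for $\mh(A)$ to have finitely many vertices. Next, let $G(Q)$ be the graph on the vertices of $Q$ in which $u\neq w$ are adjacent when $Q$ has at least two arrows $u\to w$ and at least two arrows $w\to u$. Our second main result (Theorem~\ref{t:count}) is that
\begin{quote}
\emph{if $Q$ has no bypass, then the components of $\mh(A)$ are in bijection with the acyclic orientations of $G(Q)$.}
\end{quote}
This applies to every quiver with bipartite underlying graph, and it shows that Terland's algebra has exactly four components. One half of the statement holds without any assumption on the radical: the number of components of any algebra is at least the number of regions of a hyperplane arrangement determined by its quiver (Theorem~\ref{t:lower}). One case is left open. If $Q$ has bypasses and all of them are Dynkin, we prove that the number of components is finite, but we have no formula for it. Example~\ref{e:D4} shows that the formula above can then fail.

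We work in the $g$-vector fan. By the sign decomposition of Aoki \cite{Aoki}, each of its orthants is governed by the tilting modules of a hereditary algebra. For the upper bounds we take a chamber apart one vertex at a time, using the fact, due to Happel and Unger \cite{HU}, that every component of a tilting graph reaches the boundary of the orthant. That tilting graphs of wild hereditary algebras can have infinitely many components goes back to Unger \cite{Ung} and Warkentin \cite{War}, and walls were used to separate components in \cite{Ter}. To prove that there are infinitely many components, we enclose suitable chambers by spheres built from imaginary roots and show that the winding number modulo $2$ is invariant under mutation.

\subsection*{Convention}
We work over an algebraically closed field $k$ and put $\D=\Hom_k(-,k)$. Algebras are basic and finite-dimensional, and modules are finitely generated right modules. For an algebra $A$ with radical $J$ and primitive idempotents $e_i$, the quiver $Q$ of $A$ has $a_{ij}=\dim e_i(J/J^2)e_j$ arrows $i\to j$. Loops are allowed. We write $Q_0$ for the vertex set, $P(i)=e_iA$, and $S_i$ for the top of $P(i)$. For $U\subseteq Q_0$ we put $e_U=\sum_{i\in U}e_i$ and $A_U=A/\langle 1-e_U\rangle$, and we regard $\R^U$ as a coordinate subspace of $\R^{Q_0}$. Tilting modules are always basic.

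\section{Preliminary}

\subsection{$\tau$-tilting graphs and $g$-vector fans}
In this subsection $A$ is an arbitrary algebra. We use the following facts from \cite{AIR,DIJ}. Basic $\tau$-rigid pairs correspond to basic $2$-term presilting complexes $P^{-1}\to P^0$. If the differential is radical, then $P^{-1}$ and $P^0$ have no common summand. The \emph{$g$-vector} of the complex is $[P^0]-[P^{-1}]\in\Z^{Q_0}$, written in the basis $[P(i)]$. The $g$-vectors of the indecomposable summands are part of a $\Z$-basis and span a cone, which lies in a closed orthant. These cones form a simplicial fan $\Sigma(A)$ in $\R^{Q_0}$.

The full-dimensional cones correspond to the basic $\tau$-tilting pairs; we call them \emph{chambers}. Each cone of codimension one is a facet of exactly two chambers, which lie on opposite sides of it and are mutations of each other. Thus $\mh(A)$ is the graph of chambers and common facets. We write $C\sim C'$ if the chambers $C$ and $C'$ lie in the same component.

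A vector is \emph{rigid} if it lies in a cone of $\Sigma(A)$. For a component $\mk$ of $\mh(A)$, let $\Omega_\mk$ be the union of the interiors of its chambers and the relative interiors of their facets. This is a connected open set of rigid vectors.

\begin{lemma}\label{l:restrict}
Let $B$ be a quotient algebra of $A$ with vertex set $U$. The projection $\R^{Q_0}\to\R^U$ takes rigid vectors of $A$ to rigid vectors of $B$.
\end{lemma}
\begin{proof}
The functor $-\otimes_AB$ is full on projective modules. Hence it preserves $2$-term presilting complexes, and it acts on $g$-vectors as the projection.
\end{proof}

A \emph{state on $U\subseteq Q_0$} is a cone of $\Sigma(A)$ whose linear span is $\R^U$. The cones contained in $\R^U$ are exactly the cones of $\Sigma(e_UAe_U)$, so the states on $U$ are the chambers of $e_UAe_U$. Each coordinate $\theta_u$, $u\in U$, has a constant sign on the relative interior of a state on $U$.

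Let $S$ be a state on $U$, let $v\notin U$ and let $s\in\{+,-\}$. Then $S$ has codimension one in $\R^{U\cup\{v\}}$. Hence there is a unique state
\[
S+v^s
\]
on $U\cup\{v\}$ which has $S$ as a facet and has sign $s$ at $v$. If $U\cup\{v\}=Q_0$, then $S+v^+$ and $S+v^-$ are adjacent in $\mh(A)$. A state is \emph{lexicographic} if it has the form
\[
L(v_1^{s_1},\dots,v_r^{s_r})=\{0\}+v_1^{s_1}+\dots+v_r^{s_r},
\]
where the vertices are added from left to right. By induction on $r$, its relative interior contains a vector $\theta$ with
\begin{equation}\label{eq:weyl}
s_1\theta_{v_1}>s_2\theta_{v_2}>\dots>s_r\theta_{v_r}>0.
\end{equation}

We need one special case of $\tau$-reduction.

\begin{lemma}\label{l:reduction}
Let $S$ be a state on $U$ and let $V=Q_0\setminus U$. The full subgraph of $\mh(A)$ on the chambers having $S$ as a face is isomorphic to $\mh(A_V)$. Corresponding chambers have the same sign at each $u\in V$.
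\end{lemma}
\begin{proof}
Let $\theta$ be in the relative interior of $S$, and let $\mw$ be the wide subcategory of $\theta$-semistable modules. By \cite{BST,Jasso}, $\mw$ is equivalent to the module category of the $\tau$-reduction of $A$ at $S$, which has $|V|$ simple modules. For $u\in V$ we have $\theta_u=0$, so $S_u$ is a simple object of $\mw$. Therefore $\mw=\mod A_V$. On torsion classes, the isomorphism of \cite{Jasso} is $\mt\mapsto\mt\cap\mw$. A chamber has sign $+$ at $u$ exactly when its torsion class contains $S_u$ (cf.\ \cite{Aoki}), so the signs are preserved.
\end{proof}

\subsection{Sign decomposition}
Now assume that $J^2=0$, so that $e_UAe_U\cong A_U$. A \emph{signed set} is a map $\sigma\colon U\to\{+,-\}$ with $U\subseteq Q_0$. Let $Q(\sigma)$ be the quiver with vertex set $U$ whose arrows are all arrows $i\to j$ of $Q$ with $\sigma(i)=+$ and $\sigma(j)=-$. Each of its vertices is a source or a sink. We call $\sigma$ \emph{connected} if $Q(\sigma)$ is connected. Two signed vertices are \emph{joined} if their signs differ and $Q$ has an arrow from the positive one to the negative one. Put
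\[
\R_\sigma=\{\theta\in\R^U\mid \sigma(i)\theta_i\geq0\text{ for all }i\in U\},
\]
and put $g(X)=(\sigma(i)\dim X_i)_{i\in U}\in\R_\sigma$ for a representation $X$ of $Q(\sigma)$. The next lemma is a form of Aoki's sign decomposition \cite{Aoki}; see also \cite{Ada}.

\begin{lemma}\label{l:sign}
The cones of $\Sigma(A)$ contained in $\R_\sigma$ correspond bijectively to the basic rigid representations $X$ of $Q(\sigma)$. The cone $C(X)$ of $X$ is spanned by the vectors $g(X')$, where $X'$ runs over the indecomposable summands of $X$. In particular, an integral vector $\theta\in\R_\sigma$ is rigid if and only if $\theta=g(X)$ for some rigid representation $X$.
\end{lemma}
\begin{proof}
To a representation $X$ associate the complex
\[
P_X\colon\quad\bigoplus_{\sigma(j)=-}\D X_j\otimes P(j)\longrightarrow\bigoplus_{\sigma(i)=+}\D X_i\otimes P(i)
\]
with differential $\sum_\alpha\D(X_\alpha)\otimes\alpha$. Its $g$-vector is $g(X)$. Since $J^2=0$, every $2$-term complex with terms of this shape is some $P_X$, and radical maps compose to zero with the differentials. Hence $\Hom(P_X,P_Y[1])$ is the cokernel of the standard map
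\[
\bigoplus_{i\in U}\Hom_k(Y_i,X_i)\longrightarrow\bigoplus_{\alpha\colon i\to j}\Hom_k(Y_i,X_j),
\]
which is $\Ext^1(Y,X)$. For the same reason, the morphisms $P_X\to P_Y$ modulo the radical ones are the morphisms $Y\to X$. So $X\mapsto P_X$ preserves and reflects indecomposability, isomorphism and rigidity.
\end{proof}

We may therefore identify a state with a pair $(\sigma,T)$, where $T$ is a tilting representation of $Q(\sigma)$. Suppose that $X$ and $Y$ are states on disjoint sets and that no vertex of $X$ is joined to a vertex of $Y$. Then their direct sum is a state, denoted by $X\sqcup Y$; this notation will always include the assumption just made. Every state is the disjoint union of its \emph{blocks}, which are its restrictions to the connected components of $Q(\sigma)$. If $v^s$ is not joined to any vertex of $X$, then the uniqueness in the definition of $S+v^s$ gives
\begin{equation}\label{eq:product}
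(X\sqcup Y)+v^s=X\sqcup(Y+v^s).
\end{equation}

The following lemma is due to Happel and Unger \cite{HU}.

\begin{lemma}\label{l:exit}
Let $X\sqcup Y$ be a chamber, where $Y=(\sigma,T)$ is a state on $W\neq\emptyset$. There are a vertex $v\in W$ and a state $Y'$ on $W\setminus\{v\}$, with signs given by $\sigma$, such that
\[
X\sqcup Y\sim X\sqcup(Y'+v^{\sigma(v)}).
\]
\end{lemma}
\begin{proof}
The $\tau$-tilting graph of the hereditary algebra $kQ(\sigma)$ is connected \cite{BMRRT,DFGL}. Take a path from $T$ to the zero module. Let $T'$ be its first vertex that is not a tilting module, and let $T''$ be the preceding vertex. Then $T'$ is a summand of $T''$ and a tilting representation on $W\setminus\{v\}$ for some $v$. Thus $T''=T'+v^{\sigma(v)}$. By Lemma~\ref{l:sign}, each step from $T$ to $T''$ gives an edge of $\mh(A)$ after adding $X$.
\end{proof}

\subsection{Representations of quivers}
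Let $K$ be an acyclic quiver with Euler form $\langle-,-\rangle$, and put $q(d)=\langle d,d\rangle$. We apply both forms to representations through their dimension vectors. A nonzero rigid representation $X$ has a dense orbit and satisfies $q(X)>0$. We recall four further facts.
\begin{itemize}
\item[(K1)] A general representation is a direct sum of bricks with no extensions between different summands. The dimension vector of a brick with self-extensions is an imaginary root \cite{Kac1,Kac2}.
\item[(K2)] If $\Ext^1(X,Y)=0=\Ext^1(Y,X)$, then a general representation of dimension $\dimv X+\dimv Y$ is a direct sum of representations of dimensions $\dimv X$ and $\dimv Y$ \cite{Kac2}.
\item[(K3)] If $d$ is a nonnegative combination of positive imaginary roots, then $q(d)\leq0$. Indeed, any two such roots have nonpositive symmetrized product: the Weyl group moves one of them into the fundamental set and keeps the other positive \cite{Kac1}.
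\item[(K4)] If $K$ is connected and not Dynkin, and $P$ is indecomposable projective, then every coordinate of $\dimv\tau^{-t}P$ tends to infinity with $t$. See \cite{DR} for the Euclidean case and \cite{PT} for the wild case; we only need quivers in which each vertex is a source or a sink.
\end{itemize}

\begin{lemma}\label{l:imaginary}
Let $R$ be a rigid representation of $K$, and let $E\neq0$ satisfy $q(E)\leq0$. Suppose that $\Hom(R,E)=0=\Ext^1(R,E)$, or that $\Hom(E,R)=0=\Ext^1(E,R)$. Then there is a representation $N$ such that $\dimv N$ is an imaginary root and $\Ext^1(R,N)=0=\Ext^1(N,R)$.
\end{lemma}
\begin{proof}
By duality we may assume the first condition. Form a universal extension
\[
0\to R'\to Y\to E\to0
\]
with $R'\in\add R$ and $\Ext^1(Y,R)=0$. We also have $\Ext^1(R,Y)=0$. Let $Y'$ be a general representation of dimension $\dimv Y$. Both vanishing statements hold for $Y'$. The spaces $\Hom(R',-)$ form a vector bundle over the open set where $\Ext^1(R,-)$ vanishes, and injectivity is an open condition. Hence there is a monomorphism $R'\to Y'$. Its cokernel $E'$ has dimension vector $\dimv E$.

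If $Y'$ were rigid, then $\Ext^1(Y',E')=0$, because $E'$ is a quotient of $Y'$. This would give
\[
0<\dim\Hom(Y',E')=\langle Y',E'\rangle=\langle R',E\rangle+\langle E,E\rangle\leq0.
\]
So $Y'$ is not rigid. By (K1) it has a summand $N$ whose dimension vector is an imaginary root.
\end{proof}

\section{$\tau$-tilting graph of radical square zero algebras}
Throughout this section, $A$ is an algebra with $J^2=0$.

\subsection{Bypasses and elementary chambers}

\begin{definition}
A \emph{bypass} of $Q$ is a pair $(\sigma,v)$, consisting of a connected signed set $\sigma$ on $W\subseteq Q_0$ and a vertex $v\notin W$, such that $Q$ has arrows $u\to v$ and $v\to w$ for some $u,w\in W$ with $\sigma(u)=+$ and $\sigma(w)=-$. Equivalently, each of $v^+$ and $v^-$ is joined to a vertex of $W$. The bypass is \emph{Dynkin} if $Q(\sigma)$ is a Dynkin quiver.
\end{definition}

Bypasses are what prevents a vertex from leaving its block when its sign is reversed.

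\begin{lemma}\label{l:flip}
Let $\sigma$ be a connected signed set on $W$ and let $v\in W$. Suppose that $v^{-\sigma(v)}$ is joined to $x^{\sigma(x)}$ for some $x\in W\setminus\{v\}$. Let $W'$ be the vertex set of the connected component of $Q(\sigma|_{W\setminus\{v\}})$ containing $x$. Then $(\sigma|_{W'},v)$ is a bypass.
\end{lemma}
\begin{proof}
Since $Q(\sigma)$ is connected, $v^{\sigma(v)}$ is also joined to a vertex of $W'$.
\end{proof}

We define \emph{elementary} states by induction on the number of vertices. A state is elementary if all its blocks are. A connected state is elementary if
\begin{itemize}
\item[(E1)] its signed set is a restriction of $\sigma$ for some bypass $(\sigma,v)$, or
\item[(E2)] it has the form $X+v^s$ with $X$ elementary.
\end{itemize}
Let $\nu(X)$ be the number of blocks of $X$ that are not elementary. Write $X=X_1\sqcup X_2$, where $X_1$ consists of the blocks containing a vertex joined to $v^s$. Then $X+v^s=(X_1+v^s)\sqcup X_2$ by \eqref{eq:product}. The state $X_1+v^s$ is connected, and it is elementary if $X_1$ is. Therefore
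\begin{equation}\label{eq:nu}
\nu(X+v^s)\leq\nu(X).
\end{equation}

\begin{prop}\label{p:elementary}
Every component of $\mh(A)$ contains an elementary chamber.
\end{prop}
\begin{proof}
Let $C$ be a chamber with $\nu(C)>0$. It suffices to find $C'\sim C$ with $\nu(C')<\nu(C)$. Write $C=X_0\sqcup Y_0$, where $Y_0$ is a block that is not elementary, and let $\sigma\colon W\to\{+,-\}$ be the signed set of $Y_0$. We construct chambers $X_i\sqcup Y_i\sim C$ such that
\begin{itemize}
\item $Y_i$ is a state on a subset $W_i\subseteq W$, with signs given by $\sigma$;
\item $|W_{i+1}|<|W_i|$ and $\nu(X_{i+1})\leq\nu(X_i)$.
\end{itemize}

Suppose that $W_i\neq\emptyset$. Apply Lemma~\ref{l:exit} to $X_i\sqcup Y_i$ to obtain $v$ and $Y'$, and put $s=-\sigma(v)$. By \eqref{eq:product},
\[
X_i\sqcup Y_i\sim(X_i\sqcup Y')+v^{\sigma(v)}\sim(X_i\sqcup Y')+v^s.
\]
Write $Y'=Z\sqcup Y_{i+1}$, where $Z$ consists of the blocks containing a vertex joined to $v^s$. By Lemma~\ref{l:flip}, applied to the connected signed set $\sigma$ on $W$, every block of $Z$ satisfies (E1). Put $X_{i+1}=(X_i\sqcup Z)+v^s$. Then
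\[
(X_i\sqcup Y')+v^s=X_{i+1}\sqcup Y_{i+1}
\]
by \eqref{eq:product}, and $\nu(X_{i+1})\leq\nu(X_i\sqcup Z)=\nu(X_i)$ by \eqref{eq:nu}.

Eventually $W_i$ is empty. Then $C'=X_i$ is a chamber with $C'\sim C$ and $\nu(C')\leq\nu(X_0)=\nu(C)-1$.
\end{proof}

\subsection{Isolated tilting representations}
Fix a bypass $(\sigma,v)$, with $\sigma$ defined on $W$. Put $m=|W|$ and $U=W\cup\{v\}$, and note that $m\geq2$. For a tilting representation $F=X_1\oplus\dots\oplus X_m$ of $Q(\sigma)$, put $F_j=\bigoplus_{i\neq j}X_i$.

\begin{definition}\label{d:isolated}
We call $F$ \emph{isolated} if for each $j$ there are indecomposable rigid representations $B_j$ and $B_j'$ of $Q(\sigma)$ such that
\begin{gather*}
\Hom(F_j,B_j)=0=\Ext^1(F_j,B_j),\qquad\sum_{\sigma(w)=-}a_{vw}\dim(B_j)_w\geq2,\\
\Hom(B_j',F_j)=0=\Ext^1(B_j',F_j),\qquad\sum_{\sigma(u)=+}a_{uv}\dim(B_j')_u\geq2.
\end{gather*}
\end{definition}

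\begin{lemma}\label{l:many}
If the bypass is not Dynkin, then $Q(\sigma)$ has infinitely many isolated tilting representations.
\end{lemma}
\begin{proof}
Let $P_j$, $j\in W$, be the indecomposable projective representations of $Q(\sigma)$. For $t\geq1$ put $X_j=\tau^{-t}P_j$. The tilting representations $F=\bigoplus_jX_j$ are distinct for distinct $t$. Put
\begin{equation}\label{eq:perp}
(B_j,B_j')=\begin{cases}(X_j,\ \tau^{-1}X_j)&\text{if $j$ is a sink},\\(\tau X_j,\ X_j)&\text{if $j$ is a source}.\end{cases}
\end{equation}
For $i\neq j$, we have $\Hom(X_i,X_j)=0$ if $j$ is a sink and $\Hom(X_j,X_i)=0$ if $j$ is a source. Together with the rigidity of $F$ and the Auslander--Reiten formula, this gives the vanishing conditions of Definition~\ref{d:isolated}. Since $(\sigma,v)$ is a bypass, each of the two sums has a term with a nonzero coefficient $a_{vw}$ or $a_{uv}$. By (K4), both inequalities hold for all large $t$.
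\end{proof}

For a tilting representation $F$ of $Q(\sigma)$, extend the state $F+v^+$ to a chamber of $A$ by adding the vertices outside $U$, in some order and with some signs. Let $\mk(F)$ be the component of this chamber.

\begin{prop}\label{p:winding}
Let $F$ be isolated. Then $\mk(F)$ does not contain the pair $(A,0)$, and $\mk(F)\neq\mk(F')$ for every tilting representation $F'\not\cong F$ of $Q(\sigma)$.
\end{prop}
\begin{proof}
We work in $\R^U\cong\R^{m+1}$, where rigidity refers to the algebra $A_U$. For $s\in\{+,-\}$, let $\sigma_s$ be the extension of $\sigma$ with $\sigma_s(v)=s$. The cone $C(F)$ has dimension $m$ and lies in both orthants $\R_{\sigma_+}$ and $\R_{\sigma_-}$. Let $\partial C(F)$ be the union of its proper faces.

\medskip
\noindent\textbf{Step 1: Cones of non-rigid vectors.}
In $Q(\sigma_+)$ the vertex $v$ is a source, so $S_v$ is injective. Hence $E=B_j\oplus S_v$ satisfies
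\[
\Hom(F_j,E)=0=\Ext^1(F_j,E),\qquad q(E)=2-\sum_{\sigma(w)=-}a_{vw}\dim(B_j)_w\leq0.
\]
In $Q(\sigma_-)$ the vertex $v$ is a sink, and $E=B_j'\oplus S_v$ satisfies the dual conditions. For each $s$ and $j$, Lemma~\ref{l:imaginary} now provides a representation $N_j^s$ of $Q(\sigma_s)$ whose dimension vector is an imaginary root, such that
\begin{equation}\label{eq:orth}
\Ext^1(X_i,N_j^s)=0=\Ext^1(N_j^s,X_i)\qquad\text{for all }i\neq j.
\end{equation}
For $I\subseteq\{1,\dots,m\}$, let $D_I^s\subseteq\R_{\sigma_s}$ be the cone spanned by the $g(X_i)$ with $i\notin I$ and the $g(N_j^s)$ with $j\in I$. Thus $D_\emptyset^s=C(F)$. Put
\[
D=\bigcup_{s}\ \bigcup_{I\neq\emptyset}D_I^s.
\]
We claim that every rigid vector in $D$ belongs to $\partial C(F)$.

Otherwise some rigid vector has the form
\[
\theta=\sum_{i\notin I}b_i\,g(X_i)+\sum_{j\in I}c_j\,g(N_j^s)
\]
with nonnegative coefficients and some $c_j>0$. All cones involved are rational, so we may take the coefficients to be integers. Put $X=\bigoplus_{i\notin I}X_i^{b_i}$ and $N=\bigoplus_{j\in I}(N_j^s)^{c_j}$. By Lemma~\ref{l:sign}, there is a rigid representation of dimension $\dimv X+\dimv N$. Its orbit is dense. By \eqref{eq:orth} and (K2), it has a direct summand of dimension $\dimv N\neq0$. This summand is rigid, so $q(N)>0$, contrary to (K3). The claim follows.

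\medskip
\noindent\textbf{Step 2: A winding number.}
Consider the boundary of the $m$-dimensional cross-polytope, with vertices $\pm\varepsilon_1,\dots,\pm\varepsilon_m$. It is a sphere of dimension $m-1$. Map it to $\R_{\sigma_s}$, linearly on each simplex, by
\[
\varepsilon_j\mapsto g(X_j),\qquad-\varepsilon_j\mapsto g(N_j^s).
\]
These vectors are nonzero and lie in one closed orthant, so the image avoids the origin. Radial projection yields an $(m-1)$-cycle $z^s$, with coefficients in $\Z/2$, on the unit sphere $S^m\subset\R^U$. It is a sum of $2^m$ singular simplices, one in each cone $D_I^s$. The simplex indexed by $I=\emptyset$ is the same in $z^+$ and $z^-$. Hence the cycle $z=z^++z^-$ is supported in $D$.

The vector $\mathbf 1=(1,\dots,1)$ lies in neither orthant $\R_{\sigma_s}$, because $\sigma$ takes the value $-$. Let $y$ be one of the cycles $z^+$, $z^-$, $z$, and let $\theta\neq0$ be a vector whose direction is outside the support of $y$. Define $w(y,\theta)\in\Z/2$ as the intersection number of $y$ with a path in $S^m$ from the direction of $\mathbf 1$ to the direction of $\theta$. Since $m\geq2$, this is independent of the path. It is locally constant in $\theta$. In particular,
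\[
\lambda(\theta)=w(z,\theta)
\]
is a locally constant function on $\R^U\setminus D$ with $\lambda(\mathbf 1)=0$. Moreover, $w(z^s,\theta)=0$ for $\theta\notin\R_{\sigma_s}$, since the complement of this orthant is connected.

\medskip
\noindent\textbf{Step 3: Values of $\lambda$.}
Let $F'$ be any tilting representation of $Q(\sigma)$, and let $p$ lie in the relative interior of $C(F')$. Then $p$ is rigid and $p\notin\partial C(F)$, so $p\notin D$ by Step~1. Let $p_\pm$ be obtained from $p$ by changing its $v$-coordinate from $0$ to $\pm\epsilon$. For small $\epsilon>0$, the segment $[p_-,p_+]$ avoids $D$. It crosses $C(F)$ once, transversally, if $F'\cong F$, and it misses $C(F)$ otherwise.

We have $p_-\notin\R_{\sigma_+}$ and $p_+\notin\R_{\sigma_-}$. Hence $w(z^+,p_-)=0$ and $w(z^-,p_+)=0$, and therefore
\[
\lambda(p_+)=w(z^+,p_+)-w(z^+,p_-)=\begin{cases}1&\text{if }F'\cong F,\\0&\text{otherwise}.\end{cases}
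\]
The interior of the state $F'+v^+$ is connected, contains $p_+$, and avoids $D$ by Step~1. So $\lambda$ takes this value on all of it.

\medskip
\noindent\textbf{Step 4: Invariance under mutation.}
Let $\mk$ be a component of $\mh(A)$, and let $\Omega'$ be the image of $\Omega_\mk$ under the projection to $\R^U$. This set is connected and open, and it consists of rigid vectors by Lemma~\ref{l:restrict}. The set $\partial C(F)$ is a finite union of closed cones of codimension at least two. Hence $\Omega'\setminus\partial C(F)$ is still connected. It avoids $D$ by Step~1, so $\lambda$ is constant on it. Call this constant $\lambda(\mk)$.

If $\mk$ contains $(A,0)$, then $\mathbf 1\in\Omega'$ and $\lambda(\mk)=0$. If $\mk=\mk(F')$, then $\Omega'$ meets the interior of $F'+v^+$, because this state is a face of a chamber of $\mk$. By Step~3, $\lambda(\mk(F))=1$ and $\lambda(\mk(F'))=0$ for $F'\not\cong F$.
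\end{proof}

\subsection{Main result}

\begin{theorem}\label{t:finite}
Let $A$ be an algebra with radical square zero and quiver $Q$. The $\tau$-tilting graph of $A$ has finitely many connected components if and only if every bypass of $Q$ is Dynkin.
\end{theorem}
\begin{proof}
Suppose that every bypass is Dynkin. A Dynkin quiver has finitely many tilting representations, so only finitely many states satisfy (E1). By induction on the number of vertices, there are finitely many elementary states. Proposition~\ref{p:elementary} shows that $\mh(A)$ has finitely many components.

Conversely, suppose that some bypass is not Dynkin. Lemma~\ref{l:many} gives infinitely many isolated tilting representations $F$. By Proposition~\ref{p:winding}, the components $\mk(F)$ are pairwise distinct.
\end{proof}

\begin{example}
Let $Q$ have arrows $1\to2\to3$ and two arrows $1\to3$. The signed set $\{1^+,3^-\}$ and the vertex $2$ form a bypass of Kronecker type. Hence $kQ/J^2$ has infinitely many components, whereas $\mh(kQ)$ is connected. Thus the phenomenon asked about in \cite{Ter} occurs, and the $g$-tameness hypothesis in the theorem on quotient algebras in \cite[Section~4]{DFGL} cannot be dropped.
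\end{example}

\section{Counting the components}

\subsection{Arbitrary algebras}
In this subsection we make no assumption on the radical of $A$. A pair $\{u,w\}$ of distinct vertices is \emph{thick} if $a_{uw}\geq2$ and $a_{wu}\geq2$. The thick pairs are the edges of the graph $G(Q)$. Let $\ma(Q)$ be the arrangement in $\R^{Q_0}$ of the hyperplanes
\[
\theta_u+\theta_w=0,\qquad\{u,w\}\text{ thick}.
\]
Its \emph{regions} are the connected components of the complement of these hyperplanes.

\begin{theorem}\label{t:lower}
Let $A$ be any finite-dimensional algebra with quiver $Q$. For each component $\mk$ of $\mh(A)$, the set $\Omega_\mk$ lies in a single region of $\ma(Q)$, and every region occurs. In particular, $\mh(A)$ has at least as many components as $\ma(Q)$ has regions.
\end{theorem}
\begin{proof}
Let $\{u,w\}$ be thick and put $B=(A/J^2)_{\{u,w\}}$. A Kronecker quiver with at least two arrows has no rigid representation of dimension $(c,c)$ with $c>0$, since $q(c,c)\leq0$. By Lemma~\ref{l:sign}, the only rigid vector of $B$ on the line $\theta_u+\theta_w=0$ is zero. By Lemma~\ref{l:restrict}, a rigid vector of $A$ with $\theta_u+\theta_w=0$ therefore satisfies $\theta_u=\theta_w=0$.

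If the hyperplane $\theta_u+\theta_w=0$ met the open set $\Omega_\mk$, the intersection could not lie in this subspace of codimension two. So $\Omega_\mk$ avoids the hyperplane. Being connected, it lies in one region.

For $r=|Q_0|$, the inequalities \eqref{eq:weyl} define the Weyl chambers of type $B_r$. Each region of $\ma(Q)$ contains such a Weyl chamber, and hence meets the interior of a lexicographic chamber.
\end{proof}

\subsection{Quivers without bypasses}
Assume again that $J^2=0$. We show that the bound of Theorem~\ref{t:lower} is attained if $Q$ has no bypass. The point is to reorder the vertices of a lexicographic chamber.

\begin{lemma}\label{l:two}
Let $S$ be a state on $U$, and let $u,w\notin U$ be distinct vertices.
\begin{itemize}
\item[(1)] If $u^s$ and $w^t$ are not joined, then $S+u^s+w^t=S+w^t+u^s$.
\item[(2)] If $Q_0=U\cup\{u,w\}$ and $\{u,w\}$ is not thick, then all chambers having $S$ as a face lie in one component of $\mh(A)$.
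\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{l:reduction}, applied to $A_{U\cup\{u,w\}}$, it suffices to examine the chambers of $A_{\{u,w\}}$. In (1), the quadrant with signs $(s,t)$ is a single chamber by Lemma~\ref{l:sign}.

In (2), we may assume that $a_{uw}\leq1$. By Lemma~\ref{l:exit}, every chamber is connected to one having a coordinate half-axis as a facet, and hence to the positive or the negative quadrant. These two are connected through the quadrant $\theta_u>0>\theta_w$, which consists of one or two chambers.
\end{proof}

\begin{lemma}\label{l:swap}
Suppose that $Q$ has no bypass. Let
\[
L=L(\dots,u^s,w^t,\dots),\qquad L'=L(\dots,w^t,u^s,\dots)
\]
be lexicographic chambers that differ by the exchange of two consecutive entries. If $s=t$ or if $\{u,w\}$ is not thick, then $L\sim L'$.
\end{lemma}
\begin{proof}
If $u^s$ and $w^t$ are not joined, then $L=L'$ by Lemma~\ref{l:two}(1). Assume that they are joined. Then $s\neq t$, so $\{u,w\}$ is not thick.

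Let $\sigma$ be the common signed set of $L$ and $L'$, and let $W$ be the vertex set of the connected component of $Q(\sigma)$ containing $u$ and $w$. By \eqref{eq:product}, we can write
\begin{align*}
L&=X\sqcup(S+u^s+w^t+x_1^{s_1}+\dots+x_r^{s_r}),\\
L'&=X\sqcup(S+w^t+u^s+x_1^{s_1}+\dots+x_r^{s_r}).
\end{align*}
Here $X$ is a state on $Q_0\setminus W$, the state $S$ is formed by the vertices of $W$ listed before $u$ and $w$, and $x_1,\dots,x_r$ are the vertices of $W$ listed after them.

Since there is no bypass, Lemma~\ref{l:flip} shows that $x_i^{-s_i}$ is not joined to any vertex of $W\setminus\{x_i\}$, signed by $\sigma$. So if $X'\sqcup(Y+x_i^{s_i})$ is a chamber in which $Y$ is a state on a subset of $W$ with signs given by $\sigma$, then
\[
X'\sqcup(Y+x_i^{s_i})=(X'\sqcup Y)+x_i^{s_i}\sim(X'\sqcup Y)+x_i^{-s_i}=(X'+x_i^{-s_i})\sqcup Y.
\]
Apply this for $i=r,\dots,1$, and put $X''=X+x_r^{-s_r}+\dots+x_1^{-s_1}$. We obtain
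\[
L\sim(X''\sqcup S)+u^s+w^t,\qquad L'\sim(X''\sqcup S)+w^t+u^s.
\]
The chambers on the right have the common face $X''\sqcup S$. They lie in one component by Lemma~\ref{l:two}(2).
\end{proof}

\begin{theorem}\label{t:count}
Let $A$ be an algebra with radical square zero whose quiver $Q$ has no bypass. Then the components of $\mh(A)$ are in bijection with the regions of $\ma(Q)$, and with the acyclic orientations of $G(Q)$. Their number is
\[
|\chi_{G(Q)}(-1)|,
\]
where $\chi_{G(Q)}$ is the chromatic polynomial. In particular, $\mh(A)$ is connected if and only if $Q$ has no thick pair.
\end{theorem}
\begin{proof}
Theorem~\ref{t:lower} gives a surjection from components to regions. We show that it is injective.

No state satisfies (E1). By (E2) and \eqref{eq:product}, every nonzero elementary state therefore has the form $X+v^s$ with $X$ elementary. Thus all elementary states are lexicographic. By Proposition~\ref{p:elementary}, each component contains a lexicographic chamber.

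The interior of a lexicographic chamber lies in the same region as the corresponding Weyl chamber \eqref{eq:weyl}. Regions are convex, so two Weyl chambers in one region are linked by a gallery inside that region. Each step of such a gallery is of one of two kinds.
\begin{itemize}
\item It reverses the sign of the last vertex. The corresponding lexicographic chambers are then adjacent in $\mh(A)$.
\item It exchanges two consecutive entries $u^s$ and $w^t$, crossing the hyperplane $s\theta_u=t\theta_w$. This hyperplane does not belong to $\ma(Q)$, so $s=t$ or $\{u,w\}$ is not thick. Lemma~\ref{l:swap} applies.
\end{itemize}
Hence all lexicographic chambers in one region lie in one component.

Next, $G(Q)$ is bipartite. Indeed, if $v,u_1,\dots,u_{2l}$ were an odd cycle, then the signed set $\sigma(u_i)=(-1)^i$ and the vertex $v$ would form a bypass. Change the signs of the coordinates in one colour class. This turns $\ma(Q)$ into the graphic arrangement $\{\theta_u=\theta_w\}$ of $G(Q)$. Its regions correspond to the acyclic orientations of $G(Q)$ \cite{GZ}, and their number is $|\chi_{G(Q)}(-1)|$ by \cite{Sta}.
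\end{proof}

The hypothesis is satisfied whenever the quiver has a nontrivial cyclic grading.

\begin{corollary}\label{c:graded}
Let $A$ have radical square zero. Suppose that, for some integer $r\geq0$ with $r\neq1$, there is a map $d\colon Q_0\to\Z/r\Z$ such that $d(j)=d(i)+1$ for every arrow $i\to j$ with $i\neq j$. Then $\mh(A)$ has $|\chi_{G(Q)}(-1)|$ components. If $r\neq2$, then $\mh(A)$ is connected.
\end{corollary}
\begin{proof}
Suppose that $(\sigma,v)$ is a bypass. Since $\sigma$ is connected, $d$ takes a constant value $c$ on its positive vertices and the value $c+1$ on its negative vertices. The two arrows at $v$ give $d(v)=c+1$ and $d(v)=c$, which is impossible. So Theorem~\ref{t:count} applies. If $r\neq2$, there are no arrows in both directions between distinct vertices, so $G(Q)$ has no edges.
\end{proof}

The case $r=2$ covers all quivers whose underlying graph is bipartite after deleting loops. Terland's example \cite{Ter} has vertices $1,2,3,4$, thick pairs $\{1,2\}$ and $\{3,4\}$, and one further arrow $2\to3$. It therefore has exactly four components.

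Dynkin bypasses can create components that are not detected by $\ma(Q)$.

\begin{example}\label{e:D4}
Let $Q$ have vertices $1,\dots,5$. For $i=1,2,3$ take one arrow $i\to4$ and two arrows $i\to5$, and take two arrows $5\to4$. There is no thick pair. Only the vertex $5$ has both incoming and outgoing arrows, so every bypass is a subquiver of the quiver $Q(\sigma)$ of type $D_4$, where $\sigma=\{1^+,2^+,3^+,4^-\}$. By Theorem~\ref{t:finite}, $A=kQ/J^2$ has finitely many components.

Let $F=\tau^{-1}(kQ(\sigma))$, and define $B_j$ and $B_j'$ by \eqref{eq:perp}. Up to permuting the first three coordinates, the $B_j$ have dimension vectors $(1,0,0,1)$ and $(1,1,1,2)$, and the $B_j'$ have dimension vectors $(0,1,1,1)$ and $(1,1,1,1)$. Thus $F$ is isolated with respect to $v=5$. By Proposition~\ref{p:winding}, $\mh(A)$ is disconnected.
\end{example}

\subsection{Symmetric algebras with radical cube zero}
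Let $A$ be a connected symmetric algebra with $J^3=0$. Apart from loops, its quiver is the double of a connected graph $\Gamma$, which may have multiple edges; see \cite{AA}, where the $\tau$-tilting finite algebras of this kind are studied. The $\tau$-tilting pairs of $A$ correspond to its $2$-term tilting complexes. The graph $G(Q)$ has one edge for each pair of vertices linked by a multiple edge of $\Gamma$.

\begin{corollary}
Let $A$ and $\Gamma$ be as above.
\begin{itemize}
\item[(1)] If $\Gamma$ is bipartite, then $\mh(A)$ has $|\chi_{G(Q)}(-1)|$ components. In particular, it is connected if and only if $\Gamma$ has no multiple edge.
\item[(2)] If $\Gamma$ is not bipartite and has a multiple edge, then $\mh(A)$ has infinitely many components.
\item[(3)] In all cases, $\mh(A)$ has finitely many components if and only if every bypass of $Q$ is Dynkin.
\end{itemize}
\end{corollary}
\begin{proof}
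The space $e_iJ^2$ lies in the socle of $P(i)$, and hence in $e_iAe_i$. It is annihilated by $J$ on both sides, so $J^2$ is central in $A$. By \cite{EJR}, factoring out an ideal generated by central elements of the radical does not change the $\tau$-tilting graph. Thus $\mh(A)\cong\mh(A/J^2)$. Now (1) follows from Corollary~\ref{c:graded}, and (3) follows from Theorem~\ref{t:finite}.

For (2), choose a shortest odd cycle $Z$ in $\Gamma$ and a multiple edge $e$. By minimality, $e$ is not a chord of $Z$. Take a shortest path from $e$ to $Z$, possibly of length zero. Choose a vertex $v$ of $Z$ that is neither an end of $e$ nor the end of this path. Counting $e$ as a single edge, the union of $Z\setminus\{v\}$, the path and $e$ is a tree. Give its vertices alternating signs.

The resulting signed set $\sigma$ is connected. The quiver $Q(\sigma)$ has a multiple arrow, so it is not Dynkin. The two neighbours of $v$ on $Z$ have opposite signs. Hence $(\sigma,v)$ is a bypass, and (3) applies.
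\end{proof}

For example, a tree $\Gamma$ with $l$ multiple edges gives $2^l$ components. A cycle of length $2l\geq4$ with all edges doubled gives $2^{2l}-2$ components, while a cycle of odd length with even one doubled edge gives infinitely many. For the complete graph on $n$ vertices, the number of components is finite if and only if $n\leq4$.

\end{document}
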